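\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Sharp Burst Size Threshold for Competitive Exclusion\\ in Malaria Intrahost Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the within-host malaria model with $n$ parasite strains, $k$ stages of parasitized red blood cells, and loss of merozoites at invasion. Let $B$ be the net number of merozoites released per merozoite lost at invasion, for the strain with the largest threshold. Let $B_*=4.9215\ldots$ be the root greater than $1$ of $B\ln B=2(B-1)$. If $B\ge B_*$ and the net production of red cells is decreasing, then the endemic equilibrium of this strain is globally asymptotically stable whenever it exists, with no restriction on $n$, on $k$, or on the rates. The constant is optimal: for every $1<B<B_*$, weaker strains can drive the best strain to extinction, even with constant recruitment. In this range we find the exact advantage that guarantees its survival. Global convergence extends to general distributions of the infection cycle and to several classes of target cells.
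\end{abstract}

\section{Introduction}
This paper concerns the competition between strains of \emph{Plasmodium falciparum} inside one host. During the blood stage of malaria a free parasite, or merozoite, invades a red blood cell (RBC). About two days later the cell bursts and frees between 8 and 32 new merozoites. An infection often contains several genotypes, and all of them draw on the same supply of RBC.

The basic description of this cycle is the model of Anderson, May, and Gupta (AMG) \cite{AMG},
\begin{equation}\label{amg}
\dot x=\Lambda-\mu_xx-\beta xm,\qquad \dot y=\beta xm-\mu_yy,\qquad \dot m=r\mu_yy-\mu_mm-\beta xm,
\end{equation}
for healthy cells $x$, parasitized cells $y$, and merozoites $m$. Iggidr, Kamgang, Sallet, and Tewa \cite{IKST} extended it to $k$ stages of maturation and to strains $i=1,\dots,n$:
\begin{equation}\label{model}
\left\{\begin{aligned}
\dot x&=\varphi(x)-\textstyle\sum_{i}\beta_ixm_i,\\
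\dot y_{1,i}&=\beta_ixm_i-\alpha_{1,i}y_{1,i},\\
\dot y_{l,i}&=\gamma_{l-1,i}y_{l-1,i}-\alpha_{l,i}y_{l,i}\qquad(2\le l\le k),\\
\dot m_i&=r_i\gamma_{k,i}y_{k,i}-\mu_im_i-u\beta_ixm_i .
\end{aligned}\right.
\end{equation}
We omit their gametocyte variables, which do not act on the others. All parameters are positive. The function $\varphi$ is $C^1$, and for some $x^*>0$
\begin{equation}\label{phi}
\varphi>0\ \text{ on }[0,x^*),\qquad \varphi<0\ \text{ on }(x^*,\infty).
\end{equation}
The term $-u\beta_ixm_i$ accounts for the merozoites that leave the blood by entering a cell. Each strain has a \emph{burst ratio} $B_i$ and a \emph{threshold} $\T_0^i$:
\begin{equation}\label{BT}
B_i=\frac{r_i}{u}\,\frac{\gamma_{1,i}\cdots\gamma_{k,i}}{\alpha_{1,i}\cdots\alpha_{k,i}},\qquad
\T_0^i=\theta_ix^*,\qquad \theta_i=\frac{u\beta_i(B_i-1)}{\mu_i}.
\end{equation}
If $\T_0^i>1$, there is an endemic equilibrium (EE) $E_i$ at which only strain $i$ is present and $x=\bar x_i=1/\theta_i$.

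The competitive exclusion principle \cite{BT} predicts that the strain with the largest threshold, say strain 1, eliminates the others. It is proved in \cite{IKST} that the parasites are cleared when no threshold exceeds 1. When $\T_0^1>1$ is strictly the largest, it is proved there that $E_1$ is globally asymptotically stable (GAS), provided that
\begin{equation}\label{old}
u\beta_1\varphi(\bar x_1)\le-\mu_1\max_{[0,x^*]}\varphi' .
\end{equation}
For constant recruitment, $\varphi(x)=\Lambda-\mu_xx$, this condition reads $\T_0^1\le B_1$. It therefore fails as soon as the best strain is infectious enough. No such bound is needed in models that neglect the loss term. We ask whether the principle holds, with that term, for all values of the rates.

The answer depends on the burst ratio of the best strain. Let $B_*=4.9215\ldots$ be the unique root greater than 1 of
\[
B\ln B=2(B-1).
\]
For decreasing $\varphi$ we prove that $E_1$ is always GAS when $B_1\ge B_*$. This covers the burst sizes of \emph{P.~falciparum}, unless a large part of the parasitized cells is destroyed before bursting. For each $B_1\in(1,B_*)$ the statement is false. To describe what happens there, put
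\begin{equation}\label{Theta}
\Theta(B)=\frac{B_*-1}{(\ln B_*)^2}\,\frac{(\ln B)^2}{B-1}\quad(1<B<B_*),\qquad \Theta(B)=1\quad(B\ge B_*).
\end{equation}
This function increases from 0 to 1 on $(1,B_*)$; for instance $\Theta(2)\approx0.742$. Strain 1 survives whenever $\Theta(B_1)\T_0^1$ exceeds 1 and all the other thresholds, and $\Theta(B_1)$ cannot be replaced by any larger number.

Both directions come from one property of a single strain. Suppose that the strain remains bounded while the RBC concentration fluctuates in an arbitrary way. We show that the harmonic mean of that concentration is at most $\bar x_1/\Theta(B_1)$, and that this bound is sharp. We then show that a community of strains can itself generate, approximately, any periodic fluctuation.

Section 2 proves the stability and survival results and compares them with earlier work. Section 3 proves that they are optimal and characterizes the strains that exclude all weaker competitors. Section 4 treats general infection cycles and several classes of target cells.

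\section{Stability analysis of the model with $n$ strains and $k$ stages}
\subsection{Notation}\label{notation}
Replacing $(m_i,\beta_i,r_i)$ by $(m_i/u,u\beta_i,r_i/u)$ changes neither $B_i$ nor $\theta_i$, so we take $u=1$ in all proofs. The number of stages may depend on the strain. We write $z\gg0$ when all components of $z$ are positive. The letter $C$ stands for constants that may depend on the solution but not on $t$.

Put $z_i=(y_{1,i},\dots,y_{k,i},m_i)^T$ and $I_i=\beta_ixm_i$. We drop the index $i$ when only one strain is involved. Its equations are $\dot z=A(x)z$, where $A(x)$ is an irreducible Metzler matrix for $x>0$. Solving the equations for $y_1,\dots,y_k$ gives
\begin{equation}\label{renewal}
\dot m=B\,K*I+F-\mu m-I,\qquad (K*I)(t)=\int_{[0,t]}I(t-a)\,K(da).
\end{equation}
Here $K$ is the probability measure with Laplace transform $\widetilde K(\lambda)=\prod_l\alpha_l/(\lambda+\alpha_l)$. The function $F\ge0$ is the release from the cells parasitized at time 0, and it decays exponentially.

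An eigenvalue of $A(x)$ with $\operatorname{Re}\lambda\ge0$ satisfies $\lambda+\mu+\beta x=B\beta x\widetilde K(\lambda)$. Taking moduli gives $\theta x\ge1$. Hence
\begin{equation}\label{hurwitz}
A(x)\text{ is a Hurwitz matrix if }\theta x<1 .
\end{equation}

More generally, we call $(K,F)$ \emph{admissible} if $K$ is a probability measure on $[0,\infty)$ with finite second moment and $F$ is nonnegative, bounded, and integrable. The tail $P(a)=K((a,\infty))$ then satisfies $\int_0^\infty(1+a)P(a)\,da<\infty$. By \eqref{renewal} and Fubini's theorem,
\begin{equation}\label{L}
L(t)=m(t)+B\int_0^tP(t-s)I(s)\,ds+\int_t^\infty F(s)\,ds\quad\text{satisfies}\quad \dot L=(B-1)I-\mu m .
\end{equation}

We will need some elementary bounds on a nonnegative solution. The inequality $\dot x\le\varphi(x)$ bounds $x$. The $x$ equation then gives $\int_t^{t+1}I_i\le C$, and hence $\int_t^{t+1}K_i*I_i\le C$. By \eqref{renewal}, $m_i$ is bounded, and so are $I_i$, $L_i$, $\dot x$, and $\dot m_i$. Since $\dot x\ge\varphi(x)-Cx$ and $\varphi(0)>0$, we have $\inf_{t\ge1}x>0$. If $z_1(0)\ne0$, we may therefore shift time and assume that $\inf_{t\ge0}x>0$ and $z_1(t)\gg0$ for all $t\ge0$.

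\subsection{Global stability results}
Our hypotheses are that strain 1 is viable and has the largest threshold,
\begin{equation}\label{best}
\T_0^1>1,\qquad \T_0^1>\T_0^i\quad(i\ge2),
\end{equation}
and the strict form of the sector condition of De Leenheer and Pilyugin \cite{DP},
\begin{equation}\label{sector}
(x-\bar x_1)\bigl(\varphi(x)-\varphi(\bar x_1)\bigr)<0\qquad(x>0,\ x\ne\bar x_1).
\end{equation}
Every strictly decreasing $\varphi$ satisfies \eqref{sector}. Condition \eqref{old} also implies it.

\begin{theorem}\label{main}
Consider system \eqref{model} under \eqref{phi} and \eqref{best}.
\begin{enumerate}
\item If \eqref{sector} holds and $B_1\ge B_*$, then $E_1$ is GAS with respect to the nonnegative initial states with $z_1(0)\ne0$.
\item Let $B_1>1$ be arbitrary. If $\varphi$ is nonincreasing and $\Theta(B_1)\T_0^1>\max\{1,\T_0^2,\dots,\T_0^n\}$, then there is $\varepsilon>0$ such that every nonnegative solution with $z_1(0)\ne0$ satisfies
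\[
\liminf_{t\to\infty}\frac1t\int_0^t\beta_1xm_1\,ds\ge\varepsilon .
\]
\end{enumerate}
\end{theorem}

No assumption is made on the burst ratios of the competitors. The main step is the following harmonic mean inequality.

\begin{lemma}\label{key}
Let $B>1$ and $\mu>0$, and let $(K,F)$ be admissible. Suppose that $I$ and $m$ are positive continuous functions on $[0,\infty)$ satisfying \eqref{renewal}, and that $I$ is bounded. Then
\[
\int_0^t\frac{\mu m}{(B-1)I}\,ds\ge\Theta(B)\,t-C\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
We introduce the averaged incidence
\[
N(t)=\mu\int_0^te^{-\mu(t-s)}I(s)\,ds,\qquad \dot N=\mu(I-N).
\]
It is bounded, and positive for $t>0$. Apply variation of constants to \eqref{renewal}. Since convolutions commute and the contributions of $m(0)$ and $F$ are nonnegative,
\begin{equation}\label{commute}
\mu m+N\ge B\,K*N .
\end{equation}
For $t\ge1$ set
\[
W=\frac{\mu m}{N},\qquad Z=\frac IN,\qquad \nu=\ln N,\qquad q=\ln\frac{1+W}{B}.
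\]
We have to bound the integral of $W/Z$ from below. Since $\dot\nu=\mu(Z-1)\ge-\mu$ and $N$ is bounded,
\begin{equation}\label{Z}
-Ct\le\nu(t)\le C,\qquad \int_1^t(Z-1)\,ds\le C .
\end{equation}

We first show that
\begin{equation}\label{q}
\int_1^tq\,ds\ge-C .
\end{equation}
Let $s\ge1$ and $p=K([0,s-1])=1-P(s-1)$. If $p>0$, then \eqref{commute} and Jensen's inequality give
\[
p\,q(s)\ge p\ln p+\int_{[0,s-1]}\bigl(\nu(s-a)-\nu(s)\bigr)K(da).
\]
Using $p\ln p\ge p-1$ and $(1-p)q\ge-(1-p)\ln B$, we obtain
\[
q(s)\ge\int_{[0,s-1]}\bigl(\nu(s-a)-\nu(s)\bigr)K(da)-(1+\ln B)P(s-1).
\]
This also holds when $p=0$. The last term is integrable on $[1,\infty)$. By Fubini's theorem and \eqref{Z}, the integral over $[1,t]$ of the first term is
\[
\int_1^t\nu(s)\bigl[P(s-1)-P(t-s)\bigr]ds\ge-C\int_1^\infty sP(s-1)\,ds-C\int_0^\infty P(a)\,da .
\]
This proves \eqref{q}.

Next let $\rho=\max\{B,B_*\}$ and $s_0=\sqrt{\rho-1}>1$, and consider
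\[
G(s)=s-s_0-\frac{\rho}{2s_0}\ln\frac{1+s^2}{\rho},\qquad G'(s)=\frac{(s-s_0)(s-1/s_0)}{1+s^2}.
\]
The minimum of $G$ on $[0,\infty)$ is attained at $0$ or at $s_0$. We have $G(s_0)=0$ and
\[
G(0)=\frac{\rho\ln\rho-2(\rho-1)}{2s_0}\ge0,
\]
because $\rho\ge B_*$. Thus $G(\sqrt W)\ge0$, that is,
\[
\sqrt W\ge c+\frac{\rho}{2s_0}\,q,\qquad c=s_0+\frac{\rho}{2s_0}\ln\frac B\rho .
\]
If $B\ge B_*$, then $c=\sqrt{B-1}$. If $B<B_*$, the equation for $B_*$ gives $c=s_0\ln B/\ln B_*$. In both cases $c>0$ and $c^2=(B-1)\Theta(B)$. Finally,
\[
\frac WZ\ge2c\sqrt W-c^2Z\ge c^2+\frac{c\rho}{s_0}\,q-c^2(Z-1).
\]
We integrate over $[1,t]$ and use \eqref{Z} and \eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a solution with $z_1(0)\neq0$ and shift time as in section \ref{notation}. For strain 1 the integrand in Lemma \ref{key} is $1/(\theta_1x)$, so
\begin{equation}\label{harm}
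\int_0^t\frac{ds}{x}\ge\Theta(B_1)\,\theta_1t-C .
\end{equation}
For $\theta>0$ the function $V_\theta=\theta x-\ln x+\sum_i(\beta_i/\mu_i)L_i$ is bounded along the solution. By \eqref{L} we have $(\beta_i/\mu_i)\dot L_i=(\theta_i-1/x)I_i$, and therefore
\begin{equation}\label{V}
\dot V_\theta=\Bigl(\theta-\frac1x\Bigr)\varphi(x)-\sum_{i=1}^n(\theta-\theta_i)I_i .
\end{equation}

Assume $B_1\ge B_*$ and \eqref{sector}, and take $\theta=\theta_1=1/\bar x_1$. Since $\varphi(\bar x_1)>0$ and $\Theta(B_1)=1$, relations \eqref{harm} and \eqref{V} give
\[
\int_0^t\Bigl[\Bigl(\frac1{\bar x_1}-\frac1x\Bigr)\bigl(\varphi(\bar x_1)-\varphi(x)\bigr)+\sum_{i\ge2}(\theta_1-\theta_i)I_i\Bigr]ds
\le C+\varphi(\bar x_1)\int_0^t\Bigl(\theta_1-\frac1x\Bigr)ds\le C .
\]
Each term of the integrand on the left is nonnegative and uniformly continuous, so it tends to 0 by Barbalat's lemma. Hence $x\to\bar x_1$ and $I_i\to0$ for $i\ge2$. As $\dot x$ is uniformly continuous, we also have $\dot x\to0$, and so $I_1\to\varphi(\bar x_1)$. It follows that each $m_i=I_i/(\beta_ix)$ converges to its value at $E_1$. The same is true of the $y_{l,i}$, which solve stable linear equations with input $I_i$.

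We now check local stability. The Jacobian matrix at $E_1$ is block triangular, and the blocks $A_i(\bar x_1)$, $i\ge2$, are Hurwitz by \eqref{hurwitz}. Suppose that the $(x,z_1)$ block has an eigenvalue with $\operatorname{Re}\lambda\ge0$ and eigenvector $(x',y',m')$. Drop the index 1. Put $J=\beta\bar m x'+\beta\bar xm'$ and $\sigma=-\varphi'(\bar x)$, which is nonnegative by \eqref{sector}. Then
\[
(\lambda+\sigma)x'=-J,\qquad(\lambda+\mu)m'=(B\widetilde K(\lambda)-1)J .
\]
If $J=0$, then $y'$, $m'$, and finally $x'$ vanish. Thus $J\ne0$ and $\lambda+\sigma\ne0$. Eliminating $x'$ and $m'$ and using $\mu+\beta\bar x=B\beta\bar x$, we get
\[
B\beta\bar x\,\bigl(\widetilde K(\lambda)-1\bigr)=\lambda+\beta\bar m\,\frac{\lambda+\mu}{\lambda+\sigma}.
\]
The real part of the left side is nonpositive and that of the right side is positive. This contradiction proves part 1.

For part 2, fix $\theta$ with $\max\{1/x^*,\theta_2,\dots,\theta_n\}<\theta<\Theta(B_1)\theta_1$. Then $\varphi(1/\theta)>0$. Since $\varphi$ is nonincreasing, \eqref{V} gives $\dot V_\theta\le\varphi(1/\theta)(\theta-1/x)+(\theta_1-\theta)I_1$. By \eqref{harm},
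\[
\liminf_{t\to\infty}\frac1t\int_0^tI_1\,ds\ge\varphi(1/\theta)\,\frac{\Theta(B_1)\theta_1-\theta}{\theta_1-\theta}>0 .\qedhere
\]
\end{proof}

\begin{remark}
The function $V_\theta$ is the Volterra-type Liapunov function of \cite{IKST} without the logarithms of the parasite variables. Those logarithms, combined with the loss term, are what lead to condition \eqref{old}. Lemma \ref{key} takes their place. The Jensen argument behind \eqref{q} is a familiar device in age-structured models \cite{CGP,MMW}. Here it is applied to $N$, which is not one of the state variables.
\end{remark}

\subsection{Comparison with known results}
Without the loss term, exclusion is known under a sector condition or for constant recruitment. See \cite{IKST,DP} for compartmental models, Browne \cite{Br} for infection age, and Girel and Richard \cite{GR} for an infection-age epidemic model with ties between strains.

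With the loss term, the closest result is that of \cite{IKST} under \eqref{old}. De Leenheer and Pilyugin \cite[Appendix]{DP} treat $k=1$ under a modified version of their sector condition. Djidjou Demasse and Ducrot \cite{DD} study the infection-age version of \eqref{model} and obtain global stability under additional conditions on the parameters. Related models with immunity are considered in \cite{KOS}. We know of no earlier theorem in which a fixed lower bound on the burst ratio suffices for all rates and all numbers of stages and strains. Condition \eqref{old} remains useful when $B_1<B_*$.

Clairambault, Gaubert, and Perthame \cite{CGP} bound the growth rate of a periodic positive system from below by arithmetic and geometric means of its coefficients. For a strain that does not grow, their inequality gives $B\beta\exp\av{\ln x}\le\mu+\beta\av x$, where $\av{\cdot}$ is the mean over a period. The loss term produces $\av x$ on the right, so this does not yield \eqref{harm}.

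\subsection{Application to the AMG model}
For \eqref{amg} the burst ratio is $r$. The EE is therefore GAS whenever it exists and $r\ge5$. For such $r$ this removes the restriction $\beta\Lambda\le(\sqrt r+\sqrt{r-1})^2\mu_x\mu_m$ of \cite{IKST}, and the conclusion is unchanged by adding any number of weaker strains.

In the staged model with $u=1$ and $\alpha_l\ge\gamma_l$, the burst ratio is $r$ times the probability that a parasitized cell survives until it bursts. Theorem \ref{main} applies if this probability is at least $0.62$ for $r=8$, at least $0.31$ for $r=16$, or at least $0.16$ for $r=32$.

\section{Optimality of the threshold}
Both parts of Theorem \ref{main} are sharp, already for constant recruitment.

\begin{theorem}\label{sharp}
Let $1<B<B_*$ and $\Theta(B)<\kappa<1$. There is $n$ such that, for every sufficiently large $k$, some system \eqref{model} with $\varphi(x)=\Lambda-x$ has the following properties.
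\begin{enumerate}
\item $B_1=B$, and $1<\T_0^j<\kappa\T_0^1$ for $j=2,\dots,n$.
\item There is a solution with all components positive along which $z_1(t)\to0$. It converges to a periodic orbit on which all the strains $2,\dots,n$ are present.
\end{enumerate}
\end{theorem}

We first find a periodic RBC concentration that has a large harmonic mean and yet eliminates strain 1. We then build competitors that produce it. All strains in the construction have \emph{uniform chains}, meaning that $\alpha_l=\gamma_l=k/\tau$ for some $\tau>0$. In this case $B=r$ and $\widetilde K(\lambda)=(1+\lambda\tau/k)^{-k}$. The measure $K$ has mean $\tau$ and variance $\tau^2/k$. We write $\hat f(h)$, $h\in\mathbb Z$, for the Fourier coefficients of a function on $[0,2\pi]$, so that $\av f=\hat f(0)$.

\subsection{An unfavorable periodic environment}
\begin{lemma}\label{bad}
Let $B$ and $\kappa$ be as in Theorem \ref{sharp}. There are $\mu,\tau,\varepsilon>0$, an integer $k_0$, and a positive continuous $2\pi$-periodic function $v$ with $\av v<\kappa$ such that the following holds. Consider the uniform chain with $k\ge k_0$ stages, parameters $\mu$ and $\tau$, $r=B$, and $\beta=\mu/(B-1)$, so that $\theta=1$. Then $\dot z=A(x(t))z$ is asymptotically stable for every positive continuous $2\pi$-periodic $x$ with $\|1/x-v\|_\infty<\varepsilon$.
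\end{lemma}

\begin{proof}
Let $\zeta_1=\ln B_*/\ln B>1$. For $0<\zeta_0<1$ put
\[
s=\frac{\ln B}{1-\zeta_0},\qquad g(\zeta)=\frac{Be^{s(\zeta-1)}-1}{(B-1)\zeta}=\frac{e^{s(\zeta-\zeta_0)}-1}{(B-1)\zeta}.
\]
If $Z$ is a $2\pi$-periodic step function with values $\zeta_0,\zeta_1$ and mean 1, then
\[
\av{g(Z)}=\frac{1-\zeta_0}{\zeta_1-\zeta_0}\,g(\zeta_1)\longrightarrow\frac{B_*-1}{(B-1)\zeta_1^2}=\Theta(B)\qquad(\zeta_0\to0).
\]
Fix $\zeta_0$ so that this mean is less than $\kappa$. Mollify $Z$ and move it slightly toward the constant 1. We get a smooth periodic $Z>\zeta_0$ with $\av Z=1$ and $\av{g(Z)}<\kappa$.

For large $c$ let $\mu=c+1$ and $\tau=2\pi-s/c$, and define the $2\pi$-periodic functions
\[
N(t)=\exp\Bigl(c\int_0^t(Z-1)\Bigr),\qquad I=\dot N+cN=cZN,\qquad m(t)=BN(t-\tau)-N(t),\qquad v=\frac{\beta m}{I}.
\]
As $c\to\infty$, the ratio $N(t-\tau)/N(t)=N(t+s/c)/N(t)$ tends uniformly to $e^{s(Z(t)-1)}$. Hence $v\to g(Z)>0$ uniformly. Fix $c$ so large that $\tau>0$, $v>0$, and $\av v<\kappa$. Then $m>0$. Since $\dot m+cm=BI(t-\tau)-I$, we have
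\begin{equation}\label{super}
\dot m-\bigl[BI(t-\tau)-\mu m-I\bigr]=m>0 .
\end{equation}

Given $x$, let $y\gg0$ be the periodic solution of the equations for $y_1,\dots,y_k$ with input $J=\beta xm$. If $\varepsilon$ is small, then $J$ is uniformly close to $I=\beta m/v$. If moreover $k$ is large, then $r\gamma_ky_k=B\int_0^\infty J(t-a)K(da)$ is uniformly close to $BI(t-\tau)$. By \eqref{super}, the periodic function $z=(y,m)\gg0$ then satisfies $\dot z\ge A(x)z$, with strict inequality in the last component. The transition matrices of $\dot z=A(x)z$ have positive entries. Variation of constants therefore gives $z(0)-\Phi z(0)\gg0$, where $\Phi$ is the monodromy matrix. Thus the spectral radius of $\Phi$ is less than 1.
\end{proof}

\subsection{Communities with a prescribed oscillation}
\begin{proposition}\label{realize}
Let $v_0$ be positive, continuous, and $2\pi$-periodic, and let $\varepsilon>0$. There is $p$ such that, for every sufficiently large $k$, some system \eqref{model} with $p$ strains and $\varphi(x)=\Lambda-x$ has a positive $2\pi$-periodic solution and satisfies
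\[
\|1/x-v_0\|_\infty<\varepsilon,\qquad|\theta_j-\av{v_0}|<\varepsilon,\qquad \T_0^j>1\qquad(1\le j\le p).
\]
\end{proposition}

\begin{proof}
By approximation we may suppose that $v_0$ is a trigonometric polynomial of degree $d\ge1$ with $\hat v_0(h)\ne0$ for $1\le h\le d$. We use strains whose burst ratios are close to 1. To leading order such strains respond linearly to $1/x$, even when its amplitude is large. We arrange that their responses cancel exactly at the harmonics $1,\dots,d$.

\smallskip\noindent\emph{Step 1. Choice of the strains.} For $h\ne0$ and $\mu,\tau>0$ let
\[
Y_h(\mu,\tau)=\frac{\ii h+\mu}{1-(1+\ii h\tau/k)^{-k}},\qquad Y=(Y_1,\dots,Y_d)\in\C^d\cong\R^{2d}.
\]
We claim that, for some $p$ and all large $k$, there are positive $\mu_j,\tau_j,a_j$ $(1\le j\le p)$ such that the vectors $Y(\mu_j,\tau_j)$ with $j\le2d$ form a real basis of $\C^d$ and
\begin{equation}\label{S}
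S_h:=\sum_{j=1}^pa_jY_h(\mu_j,\tau_j)\quad\text{is zero for }1\le h\le d\text{ and nonzero for }h>d .
\end{equation}

If $\tau/\pi$ is irrational, then $Y_h$ tends, as $k\to\infty$, to
\[
Y_h^\infty=\tfrac12(\ii h+\mu)\bigl(1-\ii\cot(h\tau/2)\bigr).
\]
Suppose that a nonzero linear form $\operatorname{Re}\sum_{h\le d}c_hY_h^\infty$ is nonnegative for all these $(\mu,\tau)$. Let $h$ be the largest index with $c_h\ne0$, and let $\tau\to2\pi/h$ from either side. The terms of lower index stay bounded, while $\cot(h\tau/2)\to\pm\infty$. Hence $\operatorname{Im}\bigl(c_h(\ii h+\mu)\bigr)=0$ for every $\mu>0$. This forces $c_h=0$, a contradiction.

So each nonzero linear form is negative at some $Y^\infty(\mu,\tau)$. By compactness of the unit sphere, finitely many pairs $(\mu_j,\tau_j)$ suffice for all forms, and the same pairs work for all large $k$. The convex cone generated by the vectors $Y(\mu_j,\tau_j)$ is then $\C^d$. These vectors contain a basis, which we list first. Writing $-\sum_jY(\mu_j,\tau_j)$ as a nonnegative combination of them gives positive weights with $S_1=\dots=S_d=0$.

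We add one more strain to control the higher harmonics. For $h>d$ let $M_h:\C^d\to\C$ be the real linear map with $M_hY(\mu_j,\tau_j)=Y_h(\mu_j,\tau_j)$ for $j\le2d$, and put
\[
D_h(\tau)=Y_h(1,\tau)-M_hY(1,\tau).
\]
The second term is a complex linear combination of $Y_{\pm1},\dots,Y_{\pm d}$, so $D_h$ is a rational function of $\tau$. The smallest modulus of a nonzero pole of $Y_h$ is $2k\sin(\pi/k)/|h|$. For $h>d$ this pole cannot be canceled by the second term, so $D_h\not\equiv0$. Choose $\tau_p>0$ with $D_h(\tau_p)\ne0$ for all $h>d$. Add the pair $(1,\tau_p)$ with a small weight $a_p>0$, and correct $a_1,\dots,a_{2d}$ so that $S_1,\dots,S_d$ remain zero. This changes $S_h$ by $a_pD_h(\tau_p)$ for $h>d$. All but countably many small $a_p$ give \eqref{S}. From now on $k$ is fixed.

\smallskip\noindent\emph{Step 2. Change of variables.} Let $\delta,\eta>0$. Give strain $j$ the uniform chain with parameters $\mu_j,\tau_j$, and take
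\[
\beta_j=\frac1\eta,\qquad r_j=1+\eta\mu_j\theta_j,\qquad \Lambda=\frac1{\eta\delta}\sum_ja_j+\frac\ell\delta .
\]
Here $\theta_j>0$ and $\ell\in\R$ are to be determined, and the notation $\theta_j$ agrees with \eqref{BT}. Define $v,w_j,\xi_{l,j}$ by
\[
v=\frac1x,\qquad I_j=\frac{a_j}{\eta\delta}(1+\eta w_j),\qquad \frac{k}{\tau_j}\,y_{l,j}=\frac{a_j}{\eta\delta}(1+\eta\xi_{l,j}).
\]
Since $m_j=\eta vI_j$, system \eqref{model} becomes, with $\xi_{0,j}=w_j$,
\begin{align}
\delta\dot v&=\delta v+v^2\Bigl(\sum_ja_jw_j-\ell\Bigr),\label{e1}\\
\dot\xi_{l,j}&=\frac k{\tau_j}(\xi_{l-1,j}-\xi_{l,j})\qquad(1\le l\le k),\label{e2}\\
\frac d{dt}\bigl[v(1+\eta w_j)\bigr]&=\xi_{k,j}-w_j+\mu_j(\theta_j-v)+\eta\mu_j(\theta_j\xi_{k,j}-vw_j).\label{e3}
\end{align}
We treat $\omega=(a_1,\dots,a_{2d},\theta_1,\dots,\theta_p,\ell)$ as $2d+p+1$ unknown parameters. We look for a $2\pi$-periodic solution satisfying the same number of real side conditions,
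\begin{equation}\label{side}
\hat v(h)=\hat v_0(h)\quad(0\le h\le d),\qquad \av{\xi_{k,j}}=0\quad(1\le j\le p).
\end{equation}

\smallskip\noindent\emph{Step 3. The case $\eta=0$.} Equations \eqref{e1} and \eqref{e3} reduce to
\begin{equation}\label{red}
\begin{aligned}
w_j&=\xi_{k,j}+\mu_j(\theta_j-v)-\dot v,\\
\Bigl(\sum_ja_j+\frac\delta{v^2}\Bigr)\dot v&=\sum_ja_j\bigl(\xi_{k,j}+\mu_j(\theta_j-v)\bigr)-\ell+\frac\delta v .
\end{aligned}
\end{equation}
They express $w$ as a function $H(v,\xi,\omega)$. Together with \eqref{e2} they form a differential system for $(v,\xi)$ on $\{v>0\}$, which depends smoothly on $\delta$ near 0. Let $\mathcal G_\delta(v(0),\xi(0),\omega)$ be the vector consisting of the increments of $v$ and $\xi$ over $[0,2\pi]$ and the defects in \eqref{side}. This is a smooth map between spaces of equal dimension.

At $\delta=0$ the system is linear in $(v,\xi)$, with constant coefficients. Its $2\pi$-periodic solutions are characterized by $\hat\xi_{l,j}(h)=(1+\ii h\tau_j/k)^{-l}\hat w_j(h)$ and
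\begin{equation}\label{fourier}
\begin{gathered}
\theta_j=\hat v(0),\qquad \ell=\sum_ja_j\hat w_j(0),\\
\hat w_j(h)=-Y_h(\mu_j,\tau_j)\hat v(h),\qquad S_h\hat v(h)=0\qquad(h\ge1).
\end{gathered}
\end{equation}
We thus get a zero of $\mathcal G_0$ from the weights of Step 1 by taking $v=v_0$, $\theta_j=\av{v_0}$, $\ell=0$, and $\hat w_j(0)=0$.

This zero is nondegenerate. An element of the kernel of $D\mathcal G_0$ is a periodic variation, denoted by primes, that satisfies the linearizations of \eqref{side} and \eqref{fourier}. The former gives $\hat v'(h)=0$ for $0\le h\le d$ and $\hat w_j'(0)=0$. Hence $\theta_j'=\ell'=0$. For $h\ge1$ we have
\[
S_h\hat v'(h)+\hat v_0(h)\sum_{j\le2d}a_j'Y_h(\mu_j,\tau_j)=0 .
\]
The equations with $h\le d$ give $a_j'=0$, by the basis property. Those with $h>d$ give $\hat v'(h)=0$, by \eqref{S}. So $v'=0$, and then $w'=0$ and $\xi'=0$.

By the implicit function theorem, $\mathcal G_\delta$ has a nondegenerate zero near this one for small $\delta>0$. We fix $\delta$ so small that, at this zero, the $a_j$ and $\theta_j$ are positive, $v>0$, $\|v-v_0\|_\infty<\varepsilon$, and $|\theta_j-\av{v_0}|<\varepsilon$.

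\smallskip\noindent\emph{Step 4. Small $\eta>0$.} Substitute \eqref{e1} into \eqref{e3}. With $\mathbf 1=(1,\dots,1)^T$, we get
\[
\eta v\dot w=-\bigl(\mathrm{Id}+\delta^{-1}v^2\,\mathbf 1a^T\bigr)\bigl(w-H(v,\xi,\omega)\bigr)+O(\eta),
\]
uniformly on compact subsets of $\{v>0\}$. The matrix in parentheses is self-adjoint and at least $\mathrm{Id}$ for the scalar product $\sum_ja_jw_j\tilde w_j$. This is the setting of Tikhonov's theorem \cite[Chapter 11]{Kh}. Explicitly, as long as the solution stays in a fixed compact set, the difference $e=w-H$ satisfies $\eta\frac d{dt}|e|\le-c|e|+C\eta$ in the corresponding norm, with $c>0$. Hence
\[
|e(t)|\le|e(0)|\exp(-ct/\eta)+C\eta .
\]
By Gronwall's inequality and continuation, for small $\eta$ the solution exists on $[0,2\pi]$, $w$ stays bounded, $(v,\xi)$ is within $O(\eta)$ of the solution of the reduced system, and $e(2\pi)=O(\eta)$. These estimates are uniform for bounded $w(0)$ and for $(v(0),\xi(0),\omega)$ near the zero of Step 3.

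Consider the map that sends $(v(0),\xi(0),\omega,w(0))$ to the increments of $v,\xi$, the defects in \eqref{side}, and the increment of $w$. It is continuous, and as $\eta\to0$ it converges locally uniformly to
\[
\Bigl(\mathcal G_\delta(v(0),\xi(0),\omega),\ H\bigl(v(2\pi),\xi(2\pi),\omega\bigr)-w(0)\Bigr),
\]
where $(v,\xi)$ now solves the reduced system. By Step 3 this limit has a nondegenerate zero, so its Brouwer degree on any small ball around that zero is $\pm1$. For small $\eta$ the original map therefore has a zero in the ball. It gives a $2\pi$-periodic solution of \eqref{e1}--\eqref{e3} with the required bounds on $v$ and $\theta_j$. Since $w$ and $\xi$ stay bounded as $\eta\to0$, all the original variables are positive. Finally $\Lambda\to\infty$, so $\T_0^j=\theta_j\Lambda>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $v$ and $\varepsilon$ from Lemma \ref{bad}, and decrease $\varepsilon$ so that $\av v+\varepsilon<\kappa$. Apply Proposition \ref{realize} with $v_0=v$, and number its strains $2,\dots,n$. Add the strain of Lemma \ref{bad} as strain 1. Since $\theta_1=1$ and $\theta_j<\kappa$, part 1 holds.

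The periodic solution lies in the face $z_1=0$ and gives a fixed point of the time-$2\pi$ map of the full system. Let $Q$ be the derivative of this map at the fixed point, and let $\Pi$ be the projection on the $z_1$ coordinates. Then $\Pi Q=\Phi\Pi$, where $\Phi$ has spectral radius less than 1 by Lemma \ref{bad}. So $\Pi$ vanishes on the generalized eigenspaces of $Q$ for eigenvalues of modulus at least 1. Consequently it maps the stable subspace of $Q$ onto $\R^{k+1}$.

By the stable manifold theorem, which does not require hyperbolicity \cite[Theorem III.7]{Sh}, there is a $C^1$ manifold tangent to this subspace whose points converge to the fixed point under iteration. The restriction of $\Pi$ to this manifold is a submersion at the fixed point. The manifold therefore contains points arbitrarily close to the fixed point with $z_1\gg0$. Their other coordinates are positive by continuity. This proves part 2.
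\end{proof}

\begin{remark}
That self-generated oscillations can defeat competitive exclusion is an idea of Armstrong and McGehee \cite{AM}, whose examples use a self-reproducing resource. Here the resource is supplied at a constant rate. The effect on growth of a cycle length close to the forcing period, used in Lemma \ref{bad}, has been studied for cell division models in \cite{CGL}.
\end{remark}

\subsection{A criterion for a given strain}
The same arguments reduce the exclusion problem for any individual strain to a question about a linear periodic system.

\begin{theorem}\label{criterion}
Fix all the parameters of strain 1, with $B_1>1$. The following are equivalent.
\begin{enumerate}
\item For every $\varphi$ and every finite set of competitors, with any numbers of stages, such that \eqref{phi}, \eqref{best}, and \eqref{sector} hold, $E_1$ is GAS with respect to the states with $z_1(0)\neq0$.
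\item Every positive continuous periodic $x$ for which $\dot z=A_1(x(t))z$ is asymptotically stable has harmonic mean at most $\bar x_1$, that is, $\av{1/x}\ge\theta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that statement 2 fails for some $x$. A change of the time unit makes the period $2\pi$ and preserves $\theta_1$. Asymptotic stability persists under small uniform $2\pi$-periodic perturbations of $x$. The proof of Theorem \ref{sharp}, with $v=1/x$, then shows that statement 1 fails.

Assume statement 2. In the proof of part 1 of Theorem \ref{main}, the hypothesis $B_1\ge B_*$ was used only to obtain $\int_0^tds/x\ge\theta_1t-C$. We derive this bound along a solution normalized as in section \ref{notation}. The fundamental matrix of $\dot z=A_1(x)z$ is nonnegative and sends $z_1(0)\gg0$ to the bounded vector $z_1(t)$, so it is bounded.

Given $t$, extend $x|_{[0,t]}$ to a continuous function of period $t+T+2$ as follows. It goes linearly to $\bar x_1/2$ in one unit of time, stays there for a time $T$, and returns linearly to $x(0)$ in one unit of time. The monodromy matrix has norm at most $C\|\exp(TA_1(\bar x_1/2))\|$. By \eqref{hurwitz} this is less than 1 for some $T$ independent of $t$. Statement 2 applied to the extension gives the required bound.
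\end{proof}

\section{The general case: arbitrary cycles and several classes of target cells}
Lemma \ref{key} does not use the chain structure, and it does not depend on how the incidence is generated. We can therefore consider $p$ classes of target cells, each with its own supply:
\begin{equation}\label{general}
\left\{\begin{aligned}
\dot x_l&=\varphi_l(x_l)-x_l\textstyle\sum_i\beta_{il}m_i&&(1\le l\le p),\\
\dot m_i&=B_i\,K_i*I_i+F_i-\mu_im_i-I_i&&(1\le i\le n),\\
I_i&=X_im_i,\qquad X_i=\textstyle\sum_l\beta_{il}x_l .
\end{aligned}\right.
\end{equation}
Each $\varphi_l$ is $C^1$ and satisfies \eqref{phi} with some $x_l^*$. The vectors $(\beta_{il})_l$ are nonnegative and nonzero, and the pairs $(K_i,F_i)$ are admissible. This formulation includes \eqref{model}, models with discrete delays, and infection-age models with a bounded release rate and a death rate bounded away from zero.

We call $(\bar x,\bar m)$, with $\bar x\gg0$ and $\bar m\ge0$, a \emph{saturated equilibrium} if
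\[
\varphi_l(\bar x_l)=\bar x_l\sum_i\beta_{il}\bar m_i,\qquad \T_i:=\frac{(B_i-1)\bar X_i}{\mu_i}\le1,\qquad \T_i=1\ \text{ if }\bar m_i>0 .
\]
Such a point always exists. Indeed, by \eqref{phi} the function $\sum_l\int_{x_l^*}^{x_l}\varphi_l(s)\,ds/s$ attains its maximum on the set $\{x\gg0:(B_i-1)X_i\le\mu_i\text{ for all }i\}$, and the Lagrange multipliers provide $\bar m$.

\begin{theorem}\label{gen}
Let $(\bar x,\bar m)$ be a saturated equilibrium. Assume that each $\varphi_l$ satisfies \eqref{sector} at $\bar x_l$, and that $B_i\ge B_*$ whenever $\bar m_i>0$. Consider a nonnegative solution of \eqref{general} with $m_i\not\equiv0$ whenever $\bar m_i>0$.
\begin{enumerate}
\item We have $x(t)\to\bar x$, and $m_i(t)\to0$ for every $i$ with $\T_i<1$.
\item If the vectors $(\beta_{il})_l$ with $\T_i=1$ are linearly independent, then $m(t)\to\bar m$. In particular at most $p$ strains survive.
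\end{enumerate}
\end{theorem}

\begin{proof}
The bounds of section \ref{notation} hold with the same proof. A shift of time replaces $F_i$ by its translate plus a nonnegative function bounded by $CP_i$, so it preserves admissibility. Since $\dot m_i\ge-Cm_i$, we may assume that $\inf x_l>0$ for all $l$, and that $m_i>0$ on $[0,\infty)$ whenever $\bar m_i>0$. The function
\[
V=\sum_l(x_l-\bar x_l\ln x_l)+\sum_i\frac{\bar X_i}{\mu_i}L_i
\]
is bounded, and by \eqref{L}
\[
\dot V=\sum_l\Bigl(1-\frac{\bar x_l}{x_l}\Bigr)\varphi_l(x_l)-\sum_i(1-\T_i)I_i .
\]
The Cauchy--Schwarz inequality gives $\bar X_i^2\le X_i\sum_l\beta_{il}\bar x_l^2/x_l$. Therefore
\[
\sum_l\Bigl(1-\frac{\bar x_l}{x_l}\Bigr)\varphi_l(\bar x_l)=\sum_i\bar m_i\Bigl(\bar X_i-\sum_l\beta_{il}\frac{\bar x_l^2}{x_l}\Bigr)\le\sum_i\bar m_i\bar X_i\Bigl(1-\frac{\bar X_i}{X_i}\Bigr).
\]
If $\bar m_i>0$, then $\bar X_i/X_i=\mu_im_i/((B_i-1)I_i)$. By Lemma \ref{key}, the integral of the right side over $[0,t]$ is bounded above. Hence
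\[
\int_0^\infty\Bigl[\sum_l\Bigl(1-\frac{\bar x_l}{x_l}\Bigr)\bigl(\varphi_l(\bar x_l)-\varphi_l(x_l)\bigr)+\sum_i(1-\T_i)I_i\Bigr]dt<\infty .
\]
Barbalat's lemma gives part 1, and then $\dot x_l\to0$. Thus $\sum_i\beta_{il}(m_i-\bar m_i)\to0$ for every $l$, and part 2 follows.
\end{proof}

\section{Conclusion}
When the loss of invading merozoites is kept in the model, the general validity of competitive exclusion is decided by the burst ratio of the best strain. If this ratio is at least $B_*=4.9215\ldots$ and the sector condition holds, the strain with the largest threshold wins. This is so for all rates, all admissible distributions of the cycle length, and any number of competitors. Below $B_*$ the best strain can be eliminated by weaker ones, and $1/\Theta(B_1)$ is the exact factor of advantage beyond which its survival is guaranteed.

The examples of section 3 use many stages and many competitors, with burst ratios close to 1, and we have not shown that their periodic orbits are attracting. Two questions therefore remain open. The first is whether extinction of the best strain can occur on an open set of initial states for every $1<B_1<B_*$. The second is whether a constant smaller than $B_*$ suffices when the lower bound is imposed on all strains.

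\end{document}
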